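\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\vt}{\vartheta}

\title{Emergent Rotating BTZ Black Hole and Its Resolved Horizon\\ from Instantons on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hitchin's information metric for holomorphic instantons of the $\CP^{N-1}$ sigma model on a torus with twisted boundary conditions. For every $N$ and every nontrivial spatial twist, the unit charge metric is the pullback of the \emph{rotating} BTZ metric with \emph{compact} horizon, up to errors exponentially small in $\ell=2\pi L/\beta$. For antiperiodic $\CP^1$ instantons we compute the metric exactly, at all temperatures and angular velocities. It is complete and asymptotically AdS$_3$, and its horizon is blown up into a cross-cap. At high temperature it is uniformly close to Solodukhin's wormhole metric with throat parameter $12e^{-\ell}$. No twist removes the throat at finite $N$: at fixed torus and charge $Q$, the least squared norm of the thermal Killing vector is of the exact order $N^6e^{-Q\ell N^2/2}$. A true horizon appears at $N=\infty$. In a long string sector the throat parameter is $12e^{-S_{\rm BH}}$, and the exact rotating BTZ black hole emerges at any fixed temperature as the string length tends to infinity.
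\end{abstract}

\section{Introduction}

Rey and Hikida \cite{RH} probed the two-dimensional $\CP^{N-1}$ sigma model, regarded as a sector of the D1-D5 conformal field theory, with an instanton of unit charge. They gave its moduli space Hitchin's information metric \cite{Hitchin,BNT}
\begin{equation}\label{info}
G=\int_\Sigma \dd^2y\;\frac{(\delta\cF)^2}{\cF},
\end{equation}
where $\cF$ is the instanton charge density and $\delta$ is a variation of the moduli. They found AdS$_3$ at zero temperature and the non-rotating BTZ metric at finite temperature.

Their thermal worldsheet is a cylinder, so their horizon is an infinite line. A black hole of finite entropy requires a torus, on which periodic instantons of unit charge do not exist \cite{RR}. They left this problem open, and suggested that a background flux might restore both the instanton and the global BTZ geometry.

In this work we solve the torus problem for arbitrary flat twists of the flavor symmetry, which include the twists that carry fractional flux. Let $L$ and $\beta$ be the spatial and thermal periods, and $\ell=2\pi L/\beta$. We obtain the following results.
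\begin{itemize}
\item For all $N$, the unit charge instantons with a spatial twist reproduce the rotating BTZ black hole with compact horizon, up to $O(\ell e^{-\ell})$ (Theorem \ref{T1}).
\item For antiperiodic $\CP^1$ instantons the metric can be computed exactly on every torus. The horizon is replaced by a smooth throat, whose size we determine (Theorem \ref{T2}).
\item At finite $N$, no instanton of any charge or twist lies on a horizon. We find the sharp order in $N$ of the obstruction (Theorem \ref{T3}), and show that it disappears at $N=\infty$.
\end{itemize}
The suggestion of \cite{RH} therefore holds with exponential accuracy, but it cannot hold exactly for any flat twist at finite $N$.

Earlier work on the information metric of this model concerns the sphere, the plane or the cylinder \cite{Murray,Yahikozawa,RH,MMS}. BTZ metrics have also been obtained from distributions designed for the purpose \cite{MSuzuki}. Twisted instantons on the torus are known \cite{NS,HMNOT}, and the $L^2$ metric of periodic ones was studied in \cite{Speight}. We claim no novelty for the solutions themselves. That $\cF$ cannot be constant at finite $N$ is the no-go theorem of Mera and Ozawa for Chern bands \cite{MO}, in the spirit of Calabi's rigidity theorem \cite{Calabi}. Theorem \ref{T3} concerns invariance in one direction only, and is quantitative. The throat metric that we shall meet was postulated by Solodukhin \cite{Solodukhin} as a model of finite $N$ effects; see also \cite{DS,BNS}. Here it is derived, together with its parameter.

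Section 2 sets up the twisted model, and section 3 describes its unit charge instantons. Section 4 extracts the rotating BTZ geometry. Section 5 contains the exact solution, and section 6 the obstruction. In section 7 we discuss the topology of the emergent space and the long string.

\section{Twisted Sigma Model on the Torus}

We rescale the worldsheet coordinate by $2\pi/\beta$ and write
\begin{equation}
y=x+it,\qquad \Sigma=\mathbb C/\Lambda,\qquad \Lambda=2\pi i\,\mathbb Z+\omega\,\mathbb Z,\qquad \omega=\ell+i\theta,\qquad q=e^{-\omega}.
\end{equation}
The angle $\theta$ is the Euclidean angular potential, and $\dd^2y=\dd x\,\dd t$. The Euclidean rotating BTZ black hole with boundary $\Sigma$ is \cite{CT}
\begin{equation}\label{btz}
g_{\rm BTZ}=R^2\big[\dd\sigma^2+\cosh^2\!\sigma\,\dd x^2+\sinh^2\!\sigma\,\dd t^2\big],\qquad
(x,t)\sim(x,t+2\pi)\sim(x+\ell,t+\theta).
\end{equation}
Its horizon $\sigma=0$ has length $R\ell$. Throughout, $R^2=4/3$.

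A \emph{twist} is a homomorphism $\Lambda\to PU(N)$. An \emph{instanton} is a nonconstant holomorphic map $\mathbb C\to\CP^{N-1}$ that is equivariant under a twist. We represent it by a nowhere vanishing entire function $w:\mathbb C\to\mathbb C^N$. The charge density and the charge are
\begin{equation}\label{density}
\cF=\frac1{4\pi}\Delta\log|w|^2=\frac{|\Psi|^2}{\pi},\qquad \Psi=\frac{w\wedge w'}{|w|^2},\qquad Q=\int_\Sigma\cF\,\dd^2y>0,
\end{equation}
where $|u\wedge v|^2=|u|^2|v|^2-|u^\dagger v|^2$. The density is periodic and its zeros are isolated. The metric (\ref{info}) equals $\frac4\pi\int(\delta|\Psi|)^2$ and is finite. As in \cite{RH}, we evaluate it on the classical solution.

It is useful to normalize $w$. Choose a periodic real $\phi$ with $\Delta\phi=4\pi\cF-2Q/\ell$. Then $\log|w|^2-Qx^2/\ell-\phi$ is harmonic on $\mathbb C$, and it can be removed by multiplying $w$ by the exponential of an entire function. After this,
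\begin{equation}\label{H}
H=e^{-Qx^2/\ell}\,|w|^2\ \text{ is positive and periodic},\qquad \cF=\frac{Q}{2\pi\ell}+\frac1{4\pi}\Delta\log H .
\end{equation}
Periodicity of $H$ fixes the modulus of the holomorphic transition functions, and hence fixes them up to constant phases:
\begin{equation}\label{bc}
w(y+2\pi i)=U_1w(y),\qquad w(y+\omega)=e^{Q(y+\omega/2)}\,U_2w(y).
\end{equation}
Here $U_1,U_2\in U(N)$ represent the twist. They commute up to a phase, and (\ref{bc}) gives $U_1U_2=e^{2\pi iQ}U_2U_1$. Taking determinants shows that $NQ$ is an integer.

Let $V$ be the space of all entire solutions of (\ref{bc}). Any $u\in V$ has an expansion $\sum_\nu u_\nu e^{\nu y}$ with $\nu$ real and $U_1u_\nu=e^{2\pi i\nu}u_\nu$. The second condition in (\ref{bc}) relates $u_{\nu+Q}$ invertibly to $u_\nu$. So $u$ is determined by its coefficients in any window $\nu_0\le\nu<\nu_0+Q$. The number of such coefficients, averaged over $\nu_0\in[0,1)$, is $NQ$. Hence
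\begin{equation}\label{dim}
\dim V\le NQ .
\end{equation}

\section{Holomorphic Instantons of Unit Charge}

Take $Q=1$, no twist around the thermal circle, and a twist $U\in U(N)$ around the spatial circle. Then $U_1$ is a phase, which we remove by multiplying $w$ by a factor $e^{-\nu y}$. The second condition in (\ref{bc}) becomes $w(y+\omega)=-q^{-1}z\,Uw(y)$, where $z=e^{y-y_0}$ for some constant $y_0$. Solving the recursion for the Fourier coefficients gives the general solution
\begin{equation}\label{unit}
w=\Theta(zU)\,v,\qquad |v|=1,
\end{equation}
where
\begin{equation}\label{Theta}
\Theta(z)=\sum_{n\in\mathbb Z}(-1)^nq^{n(n-1)/2}z^n=\prod_{n\ge1}(1-q^n)(1-q^{n-1}z)(1-q^n/z).
\end{equation}
The zeros of $\Theta$ are the integer powers of $q$. So $w$ is nowhere zero exactly when $v$ is not an eigenvector of $U$. In particular, there is no solution without a twist, and there are solutions for every nontrivial twist. Formula (\ref{unit}) also defines instantons for $N=\infty$, with $U$ a unitary operator on a Hilbert space.

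We now define the bulk point probed by the instanton. With $y_0=x_0+it_0$, put
\begin{equation}\label{Phi}
b=v^\dagger Uv,\qquad \xi=\bar b\,e^{it_0}=\tanh\sigma\;e^{it_*},\qquad \Phi(y_0,v)=(\sigma,x_0,t_*).
\end{equation}
The condition on $v$ is $|b|<1$. The shift $y_0\to y_0+\omega$ leaves $\cF$ unchanged and acts as $(x_0,t_*)\to(x_0+\ell,t_*+\theta)$. So $\Phi$ takes values in the solid torus (\ref{btz}), with the correct rotating identification.

For finite $N$, the values of $v^\dagger Uv$ fill the convex hull of the eigenvalues of $U$. Hence $\Phi$ is onto exactly when this hull contains $0$. This is so for the $\mathbb Z_N$ twist, whose eigenvalues are the $N$-th roots of unity, for every $N\ge2$.

\section{Emergent Rotating BTZ Geometry at High Temperature}

The terms $n=0,1$ of (\ref{unit}) form the caloron $w_0=v-zUv$ on the cylinder. In the variable $e^y$,
\begin{equation}
e^{2x_0}|w_0|^2=\big|e^y-e^{x_0}\xi\big|^2+e^{2x_0}(1-|\xi|^2).
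\end{equation}
This is a planar instanton with center $c=e^{x_0}\xi$ and size $\rho=e^{x_0}\sech\sigma$. Its information metric is $\frac43(\dd\rho^2+|\dd c|^2)/\rho^2$ \cite{Yahikozawa,RH}, which equals $\Phi^*g_{\rm BTZ}$. We need to control the other terms of (\ref{unit}). Some care is needed, because $\cF$ is exponentially small far from the core and appears in the denominator of (\ref{info}).

Fix $b_0<1$ and assume $|b|\le b_0$. In this section $C$ denotes positive constants that depend only on $b_0$. Take a variation with $|\delta y_0|^2+|\delta v|^2=1$. We work on the fundamental domain $|X|\le\ell/2$, $0\le t<2\pi$, where $X=x-x_0$, and put
\begin{equation}
\mu=\max(1,|z|),\qquad \varepsilon=e^{-\ell+|X|}\le\min\big(e^{-|X|},e^{-\ell/2}\big).
\end{equation}
Let $J=(w,w',\delta w,\delta w')$, and let $J_0$ be the same quadruple for $w_0$. For $\ell\ge1$,
\begin{equation}
|w_0|^2\ge(1-b_0)\mu^2,\qquad |J_0|\le C\mu,\qquad
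|J-J_0|\le C\sum_{n\ne0,1}n^2e^{-\ell n(n-1)/2+nX}\le C\mu\varepsilon .
\end{equation}
The last sum is controlled by its terms $n=2$ and $n=-1$.

Both $\Psi$ and $\delta\Psi$ are functions of $J$ that are homogeneous of degree zero. They are Lipschitz in $J/\mu$ as long as $J/\mu$ is bounded and $|w|/\mu$ stays away from zero, with constants independent of $N$. For $\ell$ large, therefore,
\begin{equation}
|\Psi-\Psi_0|+|\delta\Psi-\delta\Psi_0|\le C\varepsilon .
\end{equation}
The explicit formula $\Psi_0=-z\,(v\wedge Uv)/|w_0|^2$, with $|v\wedge Uv|^2=1-|b|^2$, gives
\begin{equation}
|\Psi_0|\ge C^{-1}e^{-|X|},\qquad |\delta\Psi_0|\le Ce^{-|X|}.
\end{equation}
Away from the zeros of $\Psi$ we have $\delta|\Psi|=\re(\Psi^\dagger\delta\Psi)/|\Psi|$. The unit vectors along $\Psi$ and $\Psi_0$ differ by at most $2|\Psi-\Psi_0|/|\Psi_0|$. It follows that
\begin{equation}
\big|\,\delta|\Psi|-\delta|\Psi_0|\,\big|\le|\delta\Psi-\delta\Psi_0|+2\,\frac{|\delta\Psi_0|}{|\Psi_0|}\,|\Psi-\Psi_0|\le C\varepsilon .
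\end{equation}
So $(\delta|\Psi|)^2$ and $(\delta|\Psi_0|)^2$ differ by at most $C\varepsilon(e^{-|X|}+\varepsilon)\le Ce^{-\ell}$, on a domain of area $2\pi\ell$. The remainder of the cylinder contributes at most $Ce^{-\ell}$ to the integral of $(\delta|\Psi_0|)^2$. We have proved the following.

\begin{theorem}\label{T1}
For each $b_0<1$ there are constants $C$ and $\ell_0$ with this property. For all $\ell\ge\ell_0$, all $\theta$, all $2\le N\le\infty$ and all spatial twists $U$, the information metric of the unit charge instantons satisfies
\begin{equation}
\big|\,G-\Phi^*g_{\rm BTZ}\,\big|\le C\,\ell\,e^{-\ell}\,\big(|\delta y_0|^2+|\delta v|^2\big)
\end{equation}
on the region $\tanh\sigma\le b_0$.
\end{theorem}

The region includes the horizon. The moduli space generally has more than three dimensions, but its extra directions are exponentially short. Neither the AdS radius nor the error bound depends on $N$.

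\section{Exact Emergent Geometry at Arbitrary Temperature}

Now take $N=2$ and $U=\mathrm{diag}(1,-1)$. These solutions embed in $\CP^{N-1}$ for all $N$. Up to a constant phase, the coordinate $f=w_1/w_2$ is
\begin{equation}\label{f}
f=e^s\,g(y-y_0),\qquad g(y)=\frac{\Theta(e^y)}{\Theta(-e^y)},\qquad s\in\mathbb R,
\end{equation}
and $b=\tanh s$. From (\ref{Theta}),
\begin{equation}\label{sym}
g(-y)=-g(y),\qquad g(y+\omega)=-g(y),\qquad g(y+i\pi)=1/g(y).
\end{equation}
We use the theta constants $\vt_2=\sum q^{(n+1/2)^2}$, $\vt_3=\sum q^{n^2}$, $\vt_4=\sum(-1)^nq^{n^2}$, and the classical identities
\begin{equation}
\vt_3^4=\vt_2^4+\vt_4^4,\qquad \vt_4=\prod_{n\ge1}\frac{1-q^n}{1+q^n},\qquad
\vt_2^4+\vt_3^4=1+24\sum_{m=1,3,5,\dots}\frac{m\,q^m}{1-q^m}.
\end{equation}

On the doubled torus $\mathbb C/(2\pi i\mathbb Z+2\omega\mathbb Z)$, the function $g$ is elliptic with two simple poles. So $g'^2$ is a quartic polynomial in $g$, which is even and palindromic by (\ref{sym}). The product in (\ref{Theta}) gives $g=-\frac12\vt_4^2\,y\,[1-\frac1{12}(\vt_2^4+\vt_3^4)y^2+\cdots]$. This fixes the polynomial:
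\begin{equation}\label{ode}
g'^2=P(g)=\alpha\,(1-2\kappa g^2+g^4),\qquad \alpha=\frac{\vt_4^4}4,\qquad \kappa=\frac{\vt_2^4+\vt_3^4}{\vt_4^4}.
\end{equation}
Define $\eta$ by $\tanh\eta=\vt_2^2/\vt_3^2$, choosing the sign of $\sqrt q$ in $\vt_2^2$ so that $\eta_1=\re\eta\ge0$. Then $\kappa=\cosh2\eta$ and $2\alpha\sinh2\eta=\vt_2^2\vt_3^2$.

Write $g^2=e^\zeta$ with $\zeta=r+i\varphi$, so that $|f|^2=e^{2s+r}$. The measure $\cF\,\dd^2y$ is the pullback by $f$ of the normalized round measure, and $f$ has degree two on the doubled torus. So, for integrands on $\Sigma$ that depend only on $g^2$,
\begin{equation}\label{push}
\cF\,\dd^2y\ \longrightarrow\ \frac1{8\pi}\sech^2\!\Big(s+\frac r2\Big)\,\dd r\,\dd\varphi,\qquad r\in\mathbb R,\quad 0\le\varphi<2\pi .
\end{equation}
The density itself is such a function:
\begin{equation}\label{Fz}
\cF=\frac{|f'|^2}{\pi(1+|f|^2)^2}=\frac{|\alpha|}{2\pi}\,|\cosh\zeta-\kappa|\,\sech^2\!\Big(s+\frac r2\Big).
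\end{equation}

Since $\partial_s\log\cF=-2\tanh(s+r/2)$, formula (\ref{push}) gives $G_{ss}=4/3$. The mixed components between $s$ and $y_0$ vanish, because $\cF$ is even in $y-y_0$. Thus, with $\partial=\partial_y$,
\begin{equation}\label{exact}
G=\frac43\,\dd s^2+2\re\big(\cA\,\dd y_0^2\big)+2\cB\,|\dd y_0|^2,\qquad
\cA=\int_\Sigma\frac{(\partial\cF)^2}{\cF},\quad \cB=\int_\Sigma\frac{|\partial\cF|^2}{\cF}.
\end{equation}

To evaluate $\cA$ and $\cB$, we use the Liouville equation $\partial\bar\partial\log\cF=-2\pi\cF$ and the identity $\partial^2\log\cF-\frac12(\partial\log\cF)^2=S$. Here $S$ is the Schwarzian derivative of $f$. Away from the zeros of $\cF$ these read
\begin{equation}
\partial\bar\partial\cF=\frac{|\partial\cF|^2}{\cF}-2\pi\cF^2,\qquad
\partial^2\cF=\frac32\,\frac{(\partial\cF)^2}{\cF}+\cF S .
\end{equation}
All terms are bounded. The left sides integrate to zero, since $\cF$ is smooth and periodic. Hence
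\begin{equation}\label{AB}
\cB=2\pi\int_\Sigma\cF^2,\qquad \cA=-\frac23\int_\Sigma\cF S .
\end{equation}
From (\ref{ode}),
\begin{equation}
S=\frac{P''}2-\frac{3P'^2}{8P}=-2\alpha\kappa-\frac{3\alpha\sinh^22\eta}{\cosh\zeta-\cosh2\eta}.
\end{equation}
By residues, the average of $(\cosh\zeta-\cosh2\eta)^{-1}$ over $\varphi$ is $-1/\sinh2\eta$ for $|r|<2\eta_1$, and zero for $|r|>2\eta_1$. The measure (\ref{push}) of the band $|r|<2\eta_1$ is $\frac12[\tanh(s+\eta_1)-\tanh(s-\eta_1)]$. Inserting this and (\ref{Fz}) in (\ref{AB}), we find
\begin{align}
\cA(s)&=\frac{\vt_2^4+\vt_3^4}{3}-\vt_2^2\vt_3^2\,\frac{\sinh2\eta_1}{\cosh2s+\cosh2\eta_1},\label{A}\\
\cB(s)&=\frac{|\vt_4|^4}{32\pi}\int_{-\infty}^{\infty}\!\dd r\int_0^{2\pi}\!\dd\varphi\;\big|\cosh(r+i\varphi)-\kappa\big|\,\sech^4\!\Big(s+\frac r2\Big).\label{B}
\end{align}

This metric is positive definite. A null direction would be a translation along which $\cF$ is constant, whereas $\cF$ has isolated zeros at the critical points of $g$. It is complete, because $G\ge\frac43\dd s^2$ and the slices of constant $s$ are compact.

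To study (\ref{B}), put $h=\cosh\zeta-1$ and $\epsilon=\kappa-1=2\vt_2^4/\vt_4^4$. Then $|h|=\cosh r-\cos\varphi$. The averages of $|h|$ and $\bar h/|h|$ over $\varphi$ are $\cosh r$ and $-e^{-|r|}$. We also need the elementary integrals
\begin{equation}\label{ints}
\int_{-\infty}^\infty\big\{1,\ \cosh r,\ e^{-|r|}\big\}\sech^4\!\Big(s+\frac r2\Big)\dd r=\Big\{\frac83,\ \frac{16}3\cosh2s,\ \frac43\sech^2s\Big\}.
\end{equation}
The triangle inequality $\big||h-\epsilon|-|h|\big|\le|\epsilon|$ gives, on every torus,
\begin{equation}\label{asym}
\big|\cB-\tfrac13|\vt_4|^4\cosh2s\big|\le\tfrac13|\vt_2|^4 .
\end{equation}
As $\cA$ is bounded, $G=\frac43\big[\dd s^2+\frac14|\vt_4|^4e^{2|s|}|\dd y_0|^2\big]+O(1)|\dd y_0|^2$ for $|s|\to\infty$. This is asymptotically AdS$_3$, with conformal boundary $\Sigma$.

For large $\ell$ we have $\epsilon=32q+O(q^2)$, and we use the finer inequality
\begin{equation}
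0\le|h-\epsilon|-|h|+\frac{\re(\epsilon\bar h)}{|h|}\le\min\Big(2|\epsilon|,\ \frac{|\epsilon|^2}{2|h|}\Big).
\end{equation}
Now $|h|$ is comparable to $|\zeta|^2$ near its only zero, and grows exponentially in $|r|$. So the right side has integral $O(|\epsilon|^2\log|\epsilon|^{-1})=O(\ell e^{-2\ell})$. With (\ref{ints}) we obtain, uniformly in $s$ and $\theta$,
\begin{equation}
\cB=\tfrac13(1-8\re q)\cosh2s+\tfrac83\,\re q\;\sech^2s+O(\ell e^{-2\ell}\cosh2s).
\end{equation}
In (\ref{A}), both $\eta$ and $\vt_2^2\vt_3^2$ are $4\sqrt q\,(1+O(q))$, and $2\sqrt q\,\re\sqrt q=q+|q|$. Hence
\begin{equation}
\cA=\tfrac13+8q\tanh^2s-8|q|\sech^2s+O(e^{-2\ell}).
\end{equation}
The components $G_{xx}=2\cB+2\re\cA$, $G_{tt}=2\cB-2\re\cA$ and $G_{xt}=-2\im\cA$ are therefore
\begin{align}
G_{xx}&=\tfrac43\cosh^2s\,\big(1+O(e^{-\ell})\big),\nonumber\\
G_{tt}&=\tfrac43\sinh^2s+16e^{-\ell}+O\big(e^{-\ell}\sinh^2s+\ell e^{-2\ell}\big),\\
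G_{xt}&=O\big(e^{-\ell}\tanh^2s+e^{-2\ell}\big).\nonumber
\end{align}
The error in $G_{tt}$ is $O(\ell e^{-\ell})$ relative to $\sinh^2s+e^{-\ell}$, and $G_{xt}=O(e^{-\ell})\sqrt{G_{xx}G_{tt}}$. We arrive at the following statement.

\begin{theorem}\label{T2}
On every torus, the information metric of the antiperiodic $\CP^1$ instantons of unit charge is given by (\ref{exact}), (\ref{A}) and (\ref{B}). It is a complete, asymptotically AdS$_3$ Riemannian metric. As $\ell\to\infty$,
\begin{equation}\label{throat}
G=\big(1+O(\ell e^{-\ell})\big)\cdot\frac43\Big[\dd s^2+\cosh^2\!s\;\dd x_0^2+\big(\sinh^2\!s+12\,e^{-\ell}\big)\,\dd t_0^2\Big],\qquad y_0\in\Sigma,
\end{equation}
in the sense of quadratic forms, uniformly in $s\in\mathbb R$ and in $\theta$.
\end{theorem}

The bracket in (\ref{throat}) is the Euclidean form of Solodukhin's metric \cite{Solodukhin}, with a rotating identification. The estimate holds all the way from the throat to the boundary. The leading throat parameter $12e^{-\ell}$ does not depend on the rotation.

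\section{Horizon at Finite and Infinite Rank}

One may hope to close the throat with another twist, a higher charge or a larger $N$. Translations in $t$ act on instantons as isometries of $G$, and the corresponding Killing vector has squared norm
\begin{equation}
\cI=\int_\Sigma\frac{(\partial_t\cF)^2}{\cF}\,\dd^2y .
\end{equation}
A Euclidean horizon is a place where $\cI=0$. We shall bound $\cI$ from below for an arbitrary instanton, normalized as in (\ref{H}) and (\ref{bc}). The idea is that small $\cI$ forces many magnetic translates of $w$ to be nearly orthogonal, while (\ref{dim}) limits their number.

Give $V$ the inner product $\langle u,u'\rangle=\frac1{2\pi\ell}\int_\Sigma e^{-Qx^2/\ell}u^\dagger u'$, and scale $w$ so that $\langle w,w\rangle=1$. The dual lattice $\Lambda^*$ consists of the numbers $k=k_x+im$ with $m\in\mathbb Z$ and $k_x\ell+m\theta\in2\pi\mathbb Z$. We write $m=m(k)$ and
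\[
\widehat H(k)=\frac1{2\pi\ell}\int_\Sigma H\,e^{-i(k_xx+mt)}\,\dd^2y .
\]
For $k\in\Lambda^*$, define the magnetic translation (see e.g.\ \cite{Haldane})
\begin{equation}
(T_ku)(y)=e^{-m(y+a/2)}\,u(y+a),\qquad a=-\frac{i\ell k}{Q}.
\end{equation}
Direct substitution shows that $T_k$ preserves (\ref{bc}) and translates $e^{-Qx^2/\ell}|u|^2$ by $a$. So it is unitary on $V$. Moreover $T_kT_{k'}$ equals $T_{k+k'}$ up to a phase.

We shall use the standard lowest Landau level form factor
\begin{equation}\label{ff}
\widehat H(k)=e^{-\ell|k|^2/4Q}\,\langle w,T_kw\rangle .
\end{equation}
To verify it, consider for $c\in\mathbb C$ the function
\[
e^{-Q(y+c+\bar y)^2/4\ell}\;w(y)^\dagger w(y+c)\;e^{-i[\bar k(y+c)+k\bar y]/2}.
\]
It is periodic in $y$ by (\ref{bc}), and its $c$-derivative equals its $\partial_y$-derivative. Its average over $\Sigma$ is thus independent of $c$. The values $c=0$ and $c=a$ give the two sides of (\ref{ff}). In particular $|\widehat H(k)|\le e^{-\ell|k|^2/4Q}$.

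Next we bound $\widehat H$ in terms of $\cI$. Put $\psi=\partial_t\log H$, so that $\Delta\psi=4\pi\partial_t\cF$. By the Cauchy--Schwarz inequality, $\int|\partial_t\cF|\le\sqrt{Q\cI}$. Therefore $\widehat\psi(p)=0$ when $m(p)=0$, and otherwise
\begin{equation}
|\widehat\psi(p)|\le\frac{2\sqrt{Q\cI}}{\ell\,m(p)^2}.
\end{equation}
The identity $\partial_tH=\psi H$ gives $i\,m(k)\widehat H(k)=\sum_p\widehat\psi(p)\widehat H(k-p)$. For $m(p)\ne0$ we have $|m(k)|\le|m(p)|\,(1+|m(k-p)|)$. It follows that
\begin{equation}\label{decay}
|m(k)|^3\,|\widehat H(k)|\le\frac{2Z\sqrt{Q\cI}}{\ell},\qquad Z=\sum_{p\in\Lambda^*}\big(1+|m(p)|\big)^2e^{-\ell|p|^2/4Q}.
\end{equation}

Let $D=NQ$. For $j=0,\dots,D$ choose $k_j\in\Lambda^*$ with $m(k_j)=j$ and $|\re k_j|\le\pi/\ell$. By (\ref{dim}), the $D+1$ unit vectors $T_{k_j}w$ satisfy a linear relation. Pairing this relation with the vector $T_{k_i}w$ that has the largest coefficient gives
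\begin{equation}
1\le\sum_{j\ne i}\big|\langle w,T_{k_j-k_i}w\rangle\big| .
\end{equation}
Each value of $|j-i|$ occurs at most twice, and $|\re(k_j-k_i)|\le2\pi/\ell$. So (\ref{ff}) and (\ref{decay}) imply
\begin{equation}
1\le\frac{4Z\sqrt{Q\cI}}{\ell}\;e^{\pi^2/Q\ell}\sum_{m=1}^{D}\frac{e^{\ell m^2/4Q}}{m^3}.
\end{equation}
Put $m=D-j$. Then $D/m\le1+j$, and $(D^2-m^2)/4Q\ge jN/4\ge j/2$. The sum is thus at most $YD^{-3}e^{\ell D^2/4Q}$, where $Y=\sum_{j\ge0}(1+j)^3e^{-\ell j/2}$. We conclude that
\begin{equation}\label{lower}
\cI\ \ge\ c_-\,N^6e^{-Q\ell N^2/2},\qquad c_-=\frac{\ell^2Q^5\,e^{-2\pi^2/Q\ell}}{16\,Y^2Z^2}.
\end{equation}

Both the exponential and the power of $N$ are optimal. For $N\ge2$ and $NQ\in\mathbb Z$, take
\begin{equation}\label{clock}
w_\gamma(y)=\sum_{j\equiv\gamma\ ({\rm mod}\ N)}e^{-Q\omega j^2/2+Qjy},\qquad \gamma=0,\dots,N-1 .
\end{equation}
This satisfies (\ref{bc}) with $U_1=\mathrm{diag}(e^{2\pi iQ\gamma})$ and $U_2$ the cyclic shift. Each $w_\gamma$ is an exponential times a theta function, with zeros on the lines $x\equiv(\gamma+N/2)\ell$ mod $N\ell$. So the components have no common zero, and (\ref{clock}) is an instanton of charge $Q$.

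Split $H=H_0+H_1$, where $H_0=\sum_je^{-Q(x-j\ell)^2/\ell}$ contains the diagonal terms. The cross term of $j$ and $j+nN$ is a constant phase times
\begin{equation}
e^{-Q\ell N^2n^2/4}\;e^{iQNnt}\;e^{-Q(x-(j+nN/2)\ell)^2/\ell}.
\end{equation}
At fixed $Q$ and $\omega$, the derivatives of $H_1$ of order $p\le3$ are therefore $O(N^pe^{-Q\ell N^2/4})$. The density associated with $H_0$ is $\frac1{4\pi}\partial_x^2\log\sum_je^{-Q\ell j^2+2Qjx}$. It is positive, being proportional to a variance, and it is periodic and independent of $t$ and $N$. So for large $N$, $\cF$ is bounded below uniformly and $\partial_t\cF=O(N^3e^{-Q\ell N^2/4})$. This gives $\cI=O(N^6e^{-Q\ell N^2/2})$. The finitely many remaining $N$ only affect the constant.

\begin{theorem}\label{T3}
Fix the torus and a rational charge $Q>0$. There are constants $0<c_-\le c_+<\infty$, with $c_-$ given in (\ref{lower}), such that for every $N\ge2$ with $NQ\in\mathbb Z$,
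\begin{equation}
c_-\,N^6e^{-Q\ell N^2/2}\ \le\ \inf\cI\ \le\ c_+\,N^6e^{-Q\ell N^2/2}.
\end{equation}
The infimum runs over all twists and all instantons of charge $Q$ in $\CP^{N-1}$.
\end{theorem}

Any primitive period of $\Lambda$ can be rescaled to $2\pi i$, and (\ref{info}) is conformally invariant. So no circle of translations has a fixed point at finite $N$. It follows that no translation invariant family of instantons, with translations acting in the standard way, is exactly the BTZ black hole, thermal AdS$_3$, or any of their $SL(2,\mathbb Z)$ images \cite{MStrominger}.

At $N=\infty$ the obstruction is absent. Let $U$ be the shift $e_j\mapsto e_{j+1}$ on an orthonormal basis $\{e_j\}_{j\in\mathbb Z}$, and take in (\ref{unit})
\begin{equation}
v=\sqrt{1-|b|^2}\,\sum_{j\ge0}b^{\,j}e_{-j},\qquad\text{so that}\qquad v^\dagger U^nv=b^n\quad(n\ge0).
\end{equation}
Then $|w|^2$ depends on the moduli only through $(x_0,\xi)$, so this family of densities is parametrized by the BTZ solid torus. The spectral measure of $v$ has a positive density on the circle. Hence $w$ and $w'$ are nowhere proportional, $\cF>0$, and $G$ is smooth.

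The metric is also nondegenerate. Here (\ref{H}) holds with $H=e^{-(X+\ell/2)^2/\ell}|w|^2$, where $X=x-x_0$. If $\delta\cF=0$, then $\delta H=cH$ for a constant $c$. The $t$-average of $H$ is the nonconstant periodic function $\sum_ne^{-(X+\ell/2-n\ell)^2/\ell}$, which forces $c=0$ and $\delta x_0=0$. The $e^{it}$ harmonic of $H$ is $\bar\xi$ times a nonzero function of $X$, which forces $\delta\xi=0$.

At $\xi=0$ the density is independent of $t$. We thus have a smooth horizon of finite length at every temperature. By Theorem \ref{T1}, on each region $\tanh\sigma\le b_0$ this geometry approaches (\ref{btz}) with error $O(\ell e^{-\ell})$.

\section{Topology}

The coordinates $(y_0,s)$ of section 5 range over $\Sigma\times\mathbb R$, which has two ends. However, the flavor rotations that commute with the twist include $f\to1/f$ as well as the phase rotations. By (\ref{sym}), this identifies
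\begin{equation}
(y_0,s)\sim(y_0+i\pi,-s).
\end{equation}
The identification has no fixed points. The moduli space modulo flavor symmetry is therefore a circle times an open M\"obius band, with a \emph{single} boundary $\Sigma$.

The map $\Phi$, which here is $\xi=\tanh s\;e^{it_0}$, sends $s\ne0$ diffeomorphically onto the BTZ solid torus minus its horizon. It collapses $s=0$ onto the horizon. The emergent space is thus the real blow-up of the black hole along its horizon. The tip of the Euclidean cigar is replaced by a cross-cap, whose central circle has length $4\pi e^{-\ell/2}(1+O(\ell e^{-\ell}))$.

The two cycles of $\Sigma$ may be exchanged. If the antiperiodic twist is placed on the thermal circle, Theorem \ref{T2} describes thermal AdS$_3$ at low temperature, with a cross-cap at its center. For $\theta=0$ this amounts to replacing $\ell$ by $4\pi^2/\ell$.

Finally, the entropy of the D1-D5 black hole is carried by long strings \cite{MSusskind}. To model one, take the symmetric product of $n$ copies of $T^*\CP^1$, with central charge $c=6n$. Restrict the fields to the base $\CP^1$, as in \cite{RH}. Consider the sector in which the strands $f_j$, $j\in\mathbb Z_n$, are periodic in $t$ and obey
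\begin{equation}
f_j(y+\omega)=e^{i\pi/n}f_{j+1}(y).
\end{equation}
We define the information metric as the sum of (\ref{info}) over the strands. This is a choice: it regards the charge density as a distribution on the long string itself.

The strands join into one map with $f_0(y+n\omega)=-f_0(y)$. At total charge one, section 5 applies with $\omega$ replaced by $n\omega$. The cyclic relabeling of the strands is a gauge symmetry, and up to a phase of $f$ it shifts $y_0$ by $\omega$. So $y_0$ still lies on the original torus $\Sigma$. With the Brown--Henneaux relation $c=3R/2G_{\rm N}$ \cite{BH}, the entropy of (\ref{btz}) is $S_{\rm BH}=R\ell/4G_{\rm N}=n\ell$. Theorem \ref{T2} then reads
\begin{equation}
G=\big(1+O(S_{\rm BH}\,e^{-S_{\rm BH}})\big)\cdot\frac43\Big[\dd s^2+\cosh^2\!s\;\dd x_0^2+\big(\sinh^2\!s+12\,e^{-S_{\rm BH}}\big)\,\dd t_0^2\Big],\qquad y_0\in\Sigma .
\end{equation}
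Let $n\to\infty$ at any fixed temperature and angular potential. The metric converges, locally uniformly on $s\ne0$, to the exact rotating BTZ black hole (\ref{btz}), and the cross-cap shrinks onto its compact horizon. At finite $n$ the throat parameter is exponentially small in the entropy, which is the scaling considered for wormhole models of horizons in \cite{DS,BNS}.

All of these are statements about the metric (\ref{info}) evaluated on classical instantons. We have not computed loop corrections to it, and we do not claim that the cross-cap is a saddle point of the dual string theory.

\end{document}
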